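\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\Zp{\Z_p}
\def\O{\mathcal{O}}
\def\E{\mathcal{E}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cK{\mathcal{K}}
\def\cD{\mathcal{D}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\fP{\mathfrak{P}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\bmu{\boldsymbol{\mu}}
\def\Gal{\mathrm{Gal}}
\def\Hom{\mathrm{Hom}}
\def\ord{\mathrm{ord}}
\def\Pic{\mathrm{Pic}}
\def\Fr{\mathrm{Fr}}
\def\Tr{\mathrm{Tr}}
\def\Reg{\mathrm{Reg}}
\def\len{\operatorname{len}}

\title{Exact and higher order refined class number formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

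\begin{document}

\begin{abstract}
We prove Darmon's refined class number formula in the form conjectured by Mazur and Rubin, including its $2$-part, and we sharpen it. Suitably normalized, the formula holds with no sign ambiguity at every level prime to the conductor. Over the maximal real subfield it has an explicit square root. At an odd prime dividing the class number it holds modulo a smaller ideal, with the class group contributing extra rows to the regulator. We also obtain an exact formula for every pair of abelian fields. The proofs use the logarithms of cyclotomic units in place of the units themselves.
\end{abstract}

\maketitle

\section{Introduction}

We prove the conjecture of Darmon \cite{D} as it was stated by Mazur and Rubin \cite{MR}, together with several finer formulas.

Gross \cite{Gr} predicted that the leading term of a Stickelberger element, with respect to the powers of an augmentation ideal, is a class number times a determinant of local Artin symbols. Darmon's analogue concerns a real quadratic field $F$ and an element $\theta'_n\in F(\bmu_n)^\times\otimes\Z[\Gamma_n]$ made from cyclotomic units, where $\Gamma_n=\Gal(F(\bmu_n)/F)$. In the notation recalled below, \cite[Conjecture 3.8]{MR} asserts for squarefree $n$ prime to the conductor of $F$ that
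\begin{equation}\label{conj}
\tilde\theta'_n=-2^sh_nR_n\quad\text{in }(F(\bmu_n)^\times/\{\pm1\})\otimes I_n^r/I_n^{r+1}.
\end{equation}
Mazur and Rubin proved this after inverting $2$ \cite[Theorem 3.9]{MR}, and Sano \cite{Sa} gave a second proof.

A general conjecture for Rubin--Stark elements was then made in \cite{MR2} and \cite{Sa}. Burns, Kurihara and Sano \cite{BKS} proved it over $\Q$, and Bullach and Burns \cite{BB} proved its $p$-part, for $p>3$, over imaginary quadratic fields. In that conjecture the units are modified at an auxiliary set of primes, and cyclotomic units occur only over real fields. Accordingly the version of \eqref{conj} obtained in \cite[\S6.1]{BKS}, which is the strongest we know of, keeps the prime $2$ but replaces $\Gamma_n$ by $\Gamma_n/\{\pm1\}$, and it still disregards the signs of the units.

We prove the following.
\begin{itemize}
\item If the regulator is formed with totally positive units, then \eqref{conj} holds in $F(\bmu_n)^\times\otimes I_n^r/I_n^{r+1}$, for all $n$ prime to the conductor (Theorem \ref{A}). The conjecture itself follows (Corollary \ref{Acor}).
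\item For $n>2$ the identity of \cite{BKS} is twice another identity, which also holds with its sign (Theorem \ref{B}).
\item If an odd prime $p$ divides $h_n$, then the $p$-part of \eqref{conj} can read $0=0$. We prove a congruence modulo a smaller ideal, whose regulator involves symbols of R\'edei type (Theorem \ref{C}). For a set of primes $n$ of positive density it gives the true leading term, and the excess order of vanishing is the $p$-rank of the class group (Corollary \ref{Ccor}).
\item There is an exact formula for every pair $L\subset K$ of abelian fields, real or complex, with no auxiliary primes (Theorem \ref{G}).
\end{itemize}
We do not obtain an analogue of Theorem \ref{C} for $p=2$.

The idea is to replace a unit group by its inverse image in $K\otimes\R$ under the exponential, as Taelman \cite{Tae} does for Drinfeld modules. This group is torsion-free. It contains the element $\log(1-\zeta)$, whose real part records a cyclotomic unit and whose imaginary part is a Stickelberger element. We show that $\log(1-\zeta)$ is a vector of cofactors of a matrix supplied by class field theory, and we read off each formula from the rows of that matrix.

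Several ingredients are borrowed. The matrix is a variant of the construction of Ritter and Weiss \cite{RW}. The cofactor statement is a variant of the equivariant Tamagawa number conjecture for abelian fields, and we derive it from the main conjecture by the localization argument of \cite{BG, Fl1, Fl2}. The use of tame auxiliary primes to avoid trivial zeros follows \cite{BBDS}, and the passage from cofactors to leading terms follows \cite{BKS}.

Notation is fixed in \S\ref{nota} and the results are stated in \S\ref{state}. The matrix is constructed in \S\ref{cft} and compared with cyclotomic units in \S\ref{cyc}. Theorem \ref{G} is proved in \S\ref{lead}, and the three theorems on real quadratic fields in \S\S\ref{pfA}--\ref{pfC}.

\section{Setting and notation}\label{nota}

Number fields are subfields of $\C$, and $\zeta_m:=e^{2\pi i/m}$. Artin maps send uniformizers to arithmetic Frobenius elements. For a group $\Gamma$ let $I_\Gamma$ be its augmentation ideal. If $\Gamma$ is finite and $x$ lies in a $\Gamma$-module $M$, put
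$$\Theta_\Gamma(x):=\sum_{\gamma\in\Gamma}\gamma x\otimes\gamma\in M\otimes\Z[\Gamma].$$
If $K/L$ is abelian with group $\Gamma$ and $\lambda$ is a prime of $L$, then $[x]_\lambda\in I_\Gamma/I_\Gamma^2$ is the class of $\gamma-1$, where $\gamma$ is the local Artin symbol of $x\in L_\lambda^\times$. A determinant with one row of module elements is expanded along that row. Tensor products are written additively, and those of two $\Zp$-modules are over $\Zp$.

Throughout, $F=\Q(\sqrt D)$ with $D>1$ squarefree. It has conductor $f$, character $\omega$ and nontrivial automorphism $\tau$. The letter $n$ denotes a positive integer prime to $f$, not necessarily squarefree. Let $\ell_1,\dots,\ell_r$ be its prime divisors that split in $F$, choose primes $\lambda_i\mid\ell_i$ of $F$, and let $s$ be the number of its inert prime divisors. Put $\E_n:=\O_F[1/n]^\times$ and $h_n:=\#\Pic(\O_F[1/n])$. The exact sequence
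\begin{equation}\label{seq}
0\to\O_F^\times/\{\pm1\}\xrightarrow{1-\tau}(1-\tau)\E_n\xrightarrow{(\ord_{\lambda_i})}\Z^r\to\Pic(\O_F)\to\Pic(\O_F[1/n])\to0
\end{equation}
shows that $(1-\tau)\E_n$ is free of rank $r+1$. As in \cite{MR}, a basis $\epsilon_0,\dots,\epsilon_r$ is \emph{oriented} if the matrix with top row $(\log|\epsilon_j|)_j$ and further rows $(-\ord_{\lambda_i}\epsilon_j)_j$ has positive determinant. Each $\epsilon_j$ has norm $1$, so $|\epsilon_j|=\pm\epsilon_j$ is totally positive.

Put $k_n:=\Q(\bmu_n)^+$, $K_n:=Fk_n$, and
$$\Gamma_n:=\Gal(F(\bmu_n)/F),\quad H_n:=\Gal(K_n/F),\quad I_n:=I_{\Gamma_n},\quad J_n:=I_{H_n}.$$
We extend $\tau$ to $F(\bmu_n)$ so that it fixes $\bmu_n$.

For a number field $K$ and a finite set $S$ of rational primes, define
$$U_S(K):=\{x\in K\otimes\R:\exp(x)\in\O_K[1/S]^\times\}.$$
This is a free abelian group of finite rank. If $K$ is totally real, $\exp$ identifies it with the group of totally positive $S$-units, and we write $\log$ for the inverse. Valuations and Artin symbols of $x$ are those of $\exp(x)$.

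Call $S$ \emph{admissible} for $K$ if it is nonempty and contains the primes ramified in $K$. If $K$ is abelian and $S$ is admissible, choose $m$ with $K\subset\Q(\bmu_m)$ whose set of prime divisors is $S$, and put
$$c_{K,S}:=\Tr_{\Q(\bmu_m)/K}\log(1-\zeta_m)\in U_S(K),$$
taking the principal value at every complex embedding. Since $\sum_{y^\ell=x}\log(1-y)=\log(1-x)$ for $|x|\le1$, $x\ne1$, this is independent of $m$, and for $L\subset K$ and $v\notin S$
\begin{equation}\label{dist}
\Tr_{K/L}c_{K,S}=c_{L,S},\qquad c_{K,S\cup\{v\}}=(1-\Fr_v^{-1})c_{K,S},\qquad c_{\Q,\{v\}}=\log v.
\end{equation}

\section{Statement of the results}\label{state}

Darmon's elements are
$$\alpha_n:=\prod_{\gamma\in\Gal(\Q(\bmu_{nf})/\Q(\bmu_n))}\gamma(\zeta_{nf}-1)^{\omega(\gamma)},\qquad\theta'_n:=\Theta_{\Gamma_n}(\alpha_n).$$
If $S$ is the set of primes dividing $nf$, then $\alpha_n=\exp(a_n)$ with $a_n:=(1-\tau)c_{F(\bmu_n),S}$. For $x_0,\dots,x_r\in F^\times$ put
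$$\Reg(x_0,\dots,x_r):=\begin{vmatrix}x_0&\cdots&x_r\\ [x_0]_{\lambda_1}&\cdots&[x_r]_{\lambda_1}\\ \vdots&&\vdots\\ [x_0]_{\lambda_r}&\cdots&[x_r]_{\lambda_r}\end{vmatrix}\in F^\times\otimes I_n^r/I_n^{r+1}.$$
This is multilinear and alternating. With an oriented basis of $(1-\tau)\E_n$, let
$$R_n:=\Reg(\epsilon_0,\dots,\epsilon_r),\qquad R_n^{\mathrm{pos}}:=\Reg(|\epsilon_0|,\dots,|\epsilon_r|).$$

\begin{thm}\label{A}
For every $n$ prime to $f$ we have $\Theta_{\Gamma_n}(a_n)\in U_S(F(\bmu_n))\otimes I_n^r$. Let $\tilde\theta'_n$ be the image under $\exp$ of its class modulo $I_n^{r+1}$. Then
$$\tilde\theta'_n=-2^sh_nR_n^{\mathrm{pos}}\quad\text{in }F(\bmu_n)^\times\otimes I_n^r/I_n^{r+1}.$$
\end{thm}

A leading term is well defined only with torsion-free coefficients, which is why $\tilde\theta'_n$ is defined through $a_n$. Modulo $\pm1$ it is the leading term of $\theta'_n$ computed in the torsion-free group $\{x\in F(\bmu_n)^\times:x^{1+\tau}=1\}/\{\pm1\}$.

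\begin{cor}\label{Acor}
Formula \eqref{conj} holds whenever $n\not\equiv4\pmod8$. In particular \cite[Conjecture 3.8]{MR} is true. The formula fails for $F=\Q(\sqrt{17})$ and $n=4$.
\end{cor}

Now suppose $n>2$. Let $\cL_n$ be the group of $n$-units of $K_n$ of the form $\eta^{1-\tau}$ with $\eta\in K_n^\times$ prime to $f$. It contains $(1-\tau)\E_n$. It is torsion-free, because $\eta^\tau=-\eta$ forces $\eta\in\sqrt D\,k_n^\times$, and then $\eta$ has odd valuation above the primes dividing $D$. It also contains $\alpha_n$: if $\zeta_{nf}=x\zeta$ with $x\in\bmu_n$ and $\zeta\in\bmu_f$, then $\alpha_n=\eta^{1-\tau}$ for the unit $\eta=\prod_{a\in\ker\omega/\{\pm1\}}(x+x^{-1}-\zeta^a-\zeta^{-a})$. Put
$$\theta_n^+:=\Theta_{H_n}(\alpha_n)\in\cL_n\otimes\Z[H_n].$$
The image of $\theta'_n$ under $\Gamma_n\to H_n$ is $2\theta_n^+$.

\begin{defn}
Let $\bar R_n\in\cL_n\otimes J_n^r/J_n^{r+1}$ be defined like $R_n$, with the Artin symbols of $K_n/F$. If $s=0$ and $\eta\in\E_n$, put
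$$\langle\eta^{1-\tau}\rangle:=\sum_{i=1}^r[\eta]_{\lambda_i}\in J_n/J_n^2,$$
and let $R_n^{1/2}$ be obtained from $\bar R_n$ by replacing the last row by $(\langle\epsilon_j\rangle)_j$.
\end{defn}

By the reciprocity law for $k_n/\Q$, the sum vanishes for $\eta\in\Z[1/n]^\times$. Hence $\langle\epsilon\rangle$ is well defined, $2\langle\epsilon\rangle=\sum_i[\epsilon]_{\lambda_i}$, and $2R_n^{1/2}=\bar R_n$.

\begin{thm}\label{B}
For every $n>2$ prime to $f$ we have $\theta_n^+\in\cL_n\otimes J_n^r$, and its image in $\cL_n\otimes J_n^r/J_n^{r+1}$ is
$$\begin{cases}-2^{s-1}h_n\bar R_n&\text{if }s\ge1,\\ -h_nR_n^{1/2}&\text{if }s=0.\end{cases}$$
\end{thm}

\begin{rem}
Twice this identity, read modulo $\pm1$, is the identity of \cite[\S6.1]{BKS}. Doubling loses information. For $F=\Q(\sqrt{29})$ and $n=5$ the group $H_n$ has order $2$ and $\alpha_5$ is negative, so the two sides have exact order $2$. No further halving is possible in general: for $F=\Q(\sqrt5)$ the unit $\alpha_3=-((1+\sqrt5)/2)^{-2}$ generates $\cL_3$.
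\end{rem}

For the next result fix $n>2$ and an odd prime $p$, and let $J$ be the augmentation ideal of $\Zp[H_n]$. Write
$$\Pic(\O_F[1/n])\otimes\Zp=\bigoplus_{i=1}^\rho\Z/d_i\Z,\qquad d_i>1,$$
with the $i$-th summand generated by a split prime $\q_i$. Take the residue characteristics $q_i$ distinct and prime to $nf$, and put $n':=nq_1\cdots q_\rho$, so that $p\nmid h_{n'}$. The $i$-th projection defines an unramified cyclic extension $E_i/F$ of degree $d_i$, whose group is generated by $\sigma_i:=\Fr_{\q_i}$. The field $E_i$ is dihedral over $\Q$, and the primes of $F$ dividing $n'f/q_i$ split completely in it. Fix any function $\psi_i$ from the primes of $E_i$ dividing $n'f/q_i$ to $\Z/d_i\Z$ such that $\psi_i(\sigma_i\fP)=\psi_i(\fP)+1$.

\begin{defn}
Let $\epsilon\in(1-\tau)\E_{n'}$. Its valuations above $q_i$ are divisible by $d_i$, so by Hasse's theorem $\epsilon=N_{E_i/F}(y)$ with $y\in E_i^\times$. The part of the divisor of $y$ prime to $n'f$ has trivial norm, so it equals $(\sigma_i-1)\fb$ with $\fb$ prime to $n'f$. Using the Artin symbols of $K_nE_i/E_i$, whose group is $H_n$, put
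$$\{\epsilon\}_i:=(\Fr_\fb-1)+\sum_{\fP\mid n'f/q_i}\psi_i(\fP)[y]_\fP\in J/(d_iJ+J^2).$$
\end{defn}

This does not depend on the choices. Indeed $\fb$ can only change by a divisor of $F$, whose symbol is a $d_i$-th power, and replacing $y$ by $ye^{\sigma_i-1}$ adds $\sum_\fP[e]_\fP=0$ (the primes above $q_i$ contribute multiples of $d_i$).

\begin{thm}\label{C}
Let $\fa:=J^r\prod_{i=1}^\rho(d_i,J)$ and $\cM:=\{u\in\O_{K_n}[1/n']^\times:u^{1+\tau}=1\}\otimes\Zp$. Let $\epsilon_0,\dots,\epsilon_{r+\rho}$ be a basis of $(1-\tau)\E_{n'}$, oriented with respect to $\lambda_1,\dots,\lambda_r,\q_1,\dots,\q_\rho$. Then $\theta_n^+\in\cM\otimes\fa$, and
$$\theta_n^+\equiv-2^{s-1}h_{n'}\det\begin{pmatrix}(\epsilon_j)_j\\ ([\epsilon_j]_{\lambda_i})_{1\le i\le r,\;j}\\ (-\ord_{\q_i}\epsilon_j-\frac12\{\epsilon_j\}_i)_{1\le i\le\rho,\;j}\end{pmatrix}\pmod{\cM\otimes J\fa},$$
where the symbols $[\;\cdot\;]_{\lambda_i}$ are those of $K_n/F$.
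\end{thm}

\begin{cor}\label{Ccor}
Let $p$ be odd and let $\rho$ be the $p$-rank of $\Pic(\O_F)$. Suppose that the prime $\ell$ splits completely in the Hilbert $p$-class field of $F$ and that $p$ exactly divides $\ell-1$. Then $\theta_\ell^+\in\cL_\ell\otimes J^{1+\rho}$. For a set of such primes of positive density, $\theta_\ell^+\notin\cL_\ell\otimes J^{2+\rho}$.
\end{cor}

Finally, let $L\subset K$ be any abelian number fields, $\Gamma:=\Gal(K/L)$ and $\Delta:=\Gal(L/\Q)$. Let $S$ be admissible for $K$, and let $V=\{\ell_1,\dots,\ell_r\}\subsetneq S$ consist of primes that split completely in $L$. Choose primes $\lambda_i\mid\ell_i$ of $L$ and elements $\pi_i\in U_S(L)\otimes\Q$ with divisor $\lambda_i$, and put
$$w=w_{L,S,V}:=c_{L,S-V}\wedge\pi_1\wedge\dots\wedge\pi_r\in{\bigwedge}^{r+1}_{\Q[\Delta]}(U_S(L)\otimes\Q).$$
By Lemma \ref{bottom} below, $w$ does not depend on the $\pi_i$. For $\xi=x_0\wedge\dots\wedge x_r$ and linear forms $g_1,\dots,g_r$, write $\xi(g_1,\dots,g_r)$ for the determinant with top row $(x_j)_j$ and further rows $(g_i(x_j))_j$, and extend linearly in $\xi$. For an additive map $\varphi$ on a $\Delta$-module, put $\varphi^\natural(x):=\sum_{\delta\in\Delta}\varphi(\delta^{-1}x)\delta$.

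\begin{thm}\label{G}
\begin{enumerate}
\item If $\varphi_1,\dots,\varphi_r\in\Hom(U_S(L),\Z)$, then $w(\varphi_1^\natural,\dots,\varphi_r^\natural)\in U_S(L)$.
\item We have $\Theta_\Gamma(c_{K,S})\in U_S(K)\otimes I_\Gamma^r$, and its image in $U_S(K)\otimes I_\Gamma^r/I_\Gamma^{r+1}$ is
$$(-1)^r\,w([\;\cdot\;]_{\lambda_1}^\natural,\dots,[\;\cdot\;]_{\lambda_r}^\natural).$$
\end{enumerate}
\end{thm}

The last expression is defined by (i) and multilinearity, since $[\;\cdot\;]_{\lambda_i}\in\Hom(U_S(L),\Z)\otimes I_\Gamma/I_\Gamma^2$.

All of our identities take place in finitely generated groups, so they can be checked after tensoring with $\Zp$ for each $p$. From now on $p$ is a fixed prime, possibly $2$.

\section{Modules from class field theory}\label{cft}

For each prime $v$ fix a map from the Weil group of $\Q_v$ to that of $\Q$, compatible with class field theory \cite[\S1]{Ta}. This singles out a prime $\bar v$ above $v$ in every number field. We make the choices so that the $\lambda_i$ and $\q_i$ are among these primes.

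Let $K/\Q$ be finite Galois with group $G$. For a homomorphism $W\to G$ consider the module $\Z[G]\otimes_{\Z[W]}I_W$. It is generated by the elements $du:=1\otimes(u-1)$, and it maps to $\Z[G]$ by $du\mapsto u-1$. If $W\to G$ has kernel $W_0$ and image $G'$, the kernel of this map is $\Z[G]\otimes_{\Z[G']}W_0^{\mathrm{ab}}$. The relative Weil groups $W_{K/\Q}$ and $W_{K_{\bar v}/\Q_v}$ therefore give exact sequences
$$0\to C_K\to\Omega(K)\xrightarrow{\partial}I_G\to0,\qquad0\to K_v^\times\to\Omega_v(K)\xrightarrow{\partial_v}\Z[G]I_{G_v}\to0,$$
and a map from the second to the first. Here $C_K$ is the id\`ele class group, $K_v:=K\otimes\Q_v$, and $G_v$ is the decomposition group of $\bar v$. The module $\Omega(K)$ is the splitting module of the global fundamental class, and $\Omega_v(K)$ is induced from that of the local one. So both are cohomologically trivial, by Tate's theorem \cite[III.1]{NSW}.

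Let $L\subset K$ be Galois over $\Q$ and $\Gamma:=\Gal(K/L)$. Since $W_{K/L}^{\mathrm{ab}}=C_L$, the natural map $\Omega(K)\to\Omega(L)$ identifies $\Omega(L)$ with the coinvariants $\Omega(K)_\Gamma$, and it extends the norm $C_K\to C_L$. The map $\Omega(L)\to\Omega(K)$ induced by $N_\Gamma:=\sum_{\gamma\in\Gamma}\gamma$ restricts on $C_L$ to the transfer, which is the inclusion $C_L\subset C_K$. The same holds for $\Omega_v$.

Suppose $v$ is unramified in $K$. The local Weil group modulo inertia is infinite cyclic, generated by a Frobenius $\phi$. So there is a linear surjection $o_v:\Omega_v(K)\to\Z[G]$ with $o_v(d\phi^{-1})=-1$ and $o_v(du)=0$ for $u$ in the inertia group. It satisfies
\begin{equation}\label{ov}
\partial_v(x)=o_v(x)(1-\Fr_v^{-1}),\qquad o_v(a)=\sum_{g\in G}\ord_{g\bar v}(a)\,g\quad(a\in K_v^\times),
\end{equation}
and hence its kernel is the unit group $\O_{K,v}^\times$ of $K_v$.

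For an admissible set $\Sigma$ put
$$M_\Sigma(K):=(K\otimes\R)\times\prod_{v\in\Sigma}\Omega_v(K)\times\prod_{v\notin\Sigma}\O_{K,v}^\times.$$
This module is cohomologically trivial, and $M_\Sigma(K)_\Gamma=M_\Sigma(L)$ by the trace and norm maps. It maps to $\Omega(K)$, through $\exp$ on the first factor, with finitely generated cokernel. Call $\Sigma$ \emph{large} for $K$ if this map is surjective after tensoring with $\Zp$. That is the case once the primes above $\Sigma$ generate the narrow class group and the $G_v$, $v\in\Sigma$, generate $G$. For large $\Sigma$ define
$$P(K)=P_\Sigma(K):=\ker(M_\Sigma(K)\to\Omega(K))\otimes\Zp.$$
If $S\subset\Sigma$ is admissible, define linear forms on $P(K)$ by $f_v:=\partial_v$ for $v\in S$ and $f_v:=o_v$ for $v\in\Sigma-S$. They satisfy
\begin{equation}\label{rel}
\sum_{v\in\Sigma}\partial_v=\sum_{v\in S}f_v+\sum_{v\in\Sigma-S}f_v\cdot(1-\Fr_v^{-1})=0.
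\end{equation}
Let $X_S(K)$ be the kernel of the degree map $\bigoplus_{v\in S}\Zp[G/G_v]\to\Zp$.

\begin{lem}\label{P}
Suppose that $\Sigma$ is large for $K$, and put $N:=\#\Sigma$.
\begin{enumerate}
\item The set $\Sigma$ is large for $L$, we have $P(K)_\Gamma=P(L)$, and $N_\Gamma:P(L)\to P(K)$ extends the inclusion $U_\Sigma(L)\subset U_\Sigma(K)$. Also $\Sigma$ is large for every $p$-extension of $K$ that is Galois over $\Q$ and unramified outside $\Sigma$.
\item For $v_0\in S$, the map $(f_v)_{v\ne v_0}:P(K)\to\Zp[G]^{N-1}$ has kernel $U_S(K)\otimes\Zp$. Its cokernel is an extension of $X_S(K)$ by the $p$-part of the narrow $S$-class group of $K$.
\item If $G$ is abelian, then $P(K)$ is free of rank $N$ over $\Zp[G]$.
\end{enumerate}
\end{lem}

\begin{proof}
Taking coinvariants is exact on cohomologically trivial modules. This and Nakayama's lemma give (i).

The forms $f_v$ map $M_\Sigma(K)$ onto $B:=\bigoplus_{v\in S}\Z[G]I_{G_v}\oplus\Z[G]^{\Sigma-S}$, with kernel $(K\otimes\R)\times\prod_{v\in S}K_v^\times\times\prod_{v\notin S}\O_{K,v}^\times$. The map from the latter group to $C_K$ has kernel $U_S(K)$, and its cokernel is the narrow $S$-class group. By the snake lemma, their tensor products with $\Zp$ are the kernel and cokernel of $P(K)\to B^0:=\ker(B\to I_G)\otimes\Zp$. The module of all solutions of the linear relation \eqref{rel} in $\Zp[G]^\Sigma$ is free on the coordinates $v\ne v_0$. Since $B\otimes\Zp$ maps onto $I_G\otimes\Zp$, the quotient of this module by $B^0$ is $X_S(K)$. This proves (ii).

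By (ii), $P(K)$ is free of finite rank over $\Zp$. It is cohomologically trivial, hence projective. By Dirichlet's theorem $U_\emptyset(K)$ is a lattice in the trace zero hyperplane of $K\otimes\R$, so $U_S(K)\otimes\Q_p\cong\Q_p[G]\oplus(X_S(K)\otimes\Q_p)$. Now (ii) gives $P(K)\otimes\Q_p\cong\Q_p[G]^N$. Since $\Zp[G]$ is a product of local rings, (iii) follows.
\end{proof}

\begin{defn}
Suppose that $G$ is abelian, and order $\Sigma$. Define
$$z_S:{\bigwedge}^N_{\Zp[G]}P(K)\to U_S(K)\otimes\Zp$$
by sending $x_1\wedge\dots\wedge x_N$ to the determinant of $(f_v(x_j))_{v,j}$ with the row of some $v_0\in S$ replaced by $(x_j)_j$.
\end{defn}

The values are killed by every $f_v$ with $v\ne v_0$, so they lie in $U_S(K)\otimes\Zp$. By \eqref{rel} they do not depend on $v_0$. The map $z_S$ commutes with passage to subfields, and by \eqref{ov}
\begin{equation}\label{zdist}
z_{S\cup\{v\}}=(1-\Fr_v^{-1})z_S\qquad(v\in\Sigma-S).
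\end{equation}
If a prime $q$ is appended to $\Sigma$, then $o_q$ identifies $P_{\Sigma\cup\{q\}}(K)/P_\Sigma(K)$ with $\Zp[G]$. We identify the top exterior powers of these two modules by $b\mapsto b\wedge x$, where $o_q(x)=1$. This preserves $z_S$ for $S\subset\Sigma$.

\section{Cyclotomic units as determinants}\label{cyc}

\begin{thm}\label{det}
Let $K$ be abelian. For every sufficiently big ordered set $\Sigma$ there is $b\in\bigwedge^NP(K)$ such that
$$z_S(b_L)=c_{L,S}$$
for every subfield $L\subset K$ and every $S\subset\Sigma$ admissible for $L$. Here $b_L$ is the image of $b$ in $\bigwedge^NP(L)$.
\end{thm}

Reordering $\Sigma$ only requires changing the sign of $b$. Before the proof we recall what we need from Iwasawa theory.

Choose $m$ divisible by $4p$ with $K\subset\Q(\bmu_m)$, and let $S_0$ be its set of prime divisors. Put $\cK_j:=\Q(\bmu_{mp^j})$, $\cK_\infty:=\bigcup_j\cK_j$ and $\Lambda:=\Zp[[\Gal(\cK_\infty/\Q)]]$. Let $\mathsf E$, $\mathsf A$, $\mathsf X$ be the inverse limits of
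$$\O_{\cK_j}[1/m]^\times\otimes\Zp,\qquad\Pic(\O_{\cK_j}[1/m])\otimes\Zp,\qquad X_{S_0}(\cK_j).$$
Let $\mathsf u:=(1-\zeta_{mp^j})_j\in\mathsf E$, and put
$$\vartheta_j:=\sum_{0<a<mp^j,\ (a,m)=1}\Bigl(\frac12-\frac a{mp^j}\Bigr)\gamma_a^{-1},$$
where $\gamma_a$ raises roots of unity to the $a$-th power. The family $\vartheta=(\vartheta_j)$ lies in the total ring of fractions of $\Lambda$, because $(a-\gamma_a)\vartheta\in\Lambda$ for $a$ prime to $m$. If $\p$ is a height one prime of $\Lambda$ not containing $p$, then $\Lambda_\p$ is a discrete valuation ring in which complex conjugation $\iota$ equals $\pm1$. Write $\len$ for length after localization at $\p$.

\begin{thm}\label{imc}
\begin{enumerate}
\item The modules $\mathsf A$ and $\mathsf X$ are finitely generated over $\Zp$.
\item For $\p$ as above,
$$\len\mathsf A+\len\mathsf X=\begin{cases}\len(\mathsf E/\Lambda\mathsf u)&\text{if }\iota=1\text{ in }\Lambda_\p,\\ \ord_\p(\vartheta)+\len\mathsf E&\text{if }\iota=-1\text{ in }\Lambda_\p.\end{cases}$$
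\end{enumerate}
\end{thm}

For $\mathsf A$, (i) is the theorem of Ferrero and Washington \cite{FW}. For $\mathsf X$ it holds because primes are finitely decomposed in $\cK_\infty$. Part (ii) is the main conjecture \cite{MW, Gre}, written for $S_0$-units, with $\mathsf X$ accounting for the primes in $S_0$. For this form, and for all $p$, see \cite[\S5]{Fl1} and \cite{Fl2}; compare \cite[\S3]{BKS2}.

\begin{proof}[Proof of Theorem \ref{det}]
Let $\Sigma$ be large for $\cK_0$, hence for every $\cK_j$.

\emph{Step 1: the tower.} By Lemma \ref{P}, $\mathsf P:=\varprojlim P(\cK_j)$ is free of rank $N$ over $\Lambda$, and there are exact sequences
$$0\to\mathsf U\to\mathsf P\to\Lambda^{N-1}\to\nabla\to0,\qquad0\to\mathsf A\to\nabla\to\mathsf X\to0,$$
where $\mathsf U:=\varprojlim U_{S_0}(\cK_j)\otimes\Zp$. Let $\mathsf c:=(c_{\cK_j,S_0})_j\in\mathsf U$, and let $\mathsf z\in\mathsf U$ be the image under $z_{S_0}$ of a basis of $\bigwedge^N\mathsf P$. As $\nabla$ is torsion, $\mathsf z$ is a basis of $\mathsf U$ over the total ring of fractions. So $\mathsf c=\kappa\mathsf z$ for some $\kappa$ in that ring. We claim that $\kappa\in\Lambda$. Since $\Lambda$ is Cohen--Macaulay, it suffices to show that $\kappa\in\Lambda_\p$ for each $\p$ of height one.

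If $p\in\p$, then $\nabla_\p=0$ by Theorem \ref{imc}(i), so $\mathsf z$ generates $\mathsf U_\p$ and $\kappa\in\Lambda_\p$.

If $p\notin\p$, then $\mathsf U_\p$ is free of rank one, and $\len(\mathsf U/\Lambda\mathsf z)=\len\nabla$ by the theory of elementary divisors. The kernel of $\exp$ on $\cK_j\otimes\R$ is generated, as a Galois module, by the element $e_j$ equal to $2\pi i$ at the given embedding and to $0$ at the other places. With $\mathsf e:=(e_j)_j$ we have $\iota\mathsf e=-\mathsf e$ and $\mathsf U/\Lambda\mathsf e=\mathsf E$. If $\iota=1$ in $\Lambda_\p$, this gives $\len(\mathsf U/\Lambda\mathsf c)=\len(\mathsf E/\Lambda\mathsf u)$. The imaginary part of $\log(1-e^{2\pi ix})$ is $\pi(x-\frac12)$ for $0<x<1$, so
$$\vartheta_je_j=-2(1-\iota)c_{\cK_j,S_0}.$$
If $\iota=-1$ in $\Lambda_\p$, this gives $\len(\mathsf U/\Lambda\mathsf c)=\ord_\p(\vartheta)+\len\mathsf E$. In both cases $\len(\mathsf U/\Lambda\mathsf c)=\len\nabla$ by Theorem \ref{imc}(ii), and the claim follows.

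Thus there is a unique $b\in\bigwedge^N\mathsf P$ with $z_{S_0}(b)=\mathsf c$. For a number field $L\subset\cK_\infty$ and $S\subset\Sigma$ admissible for $L$, put $y_{L,S}:=c_{L,S}-z_S(b_L)$. We show that these elements vanish. By \eqref{dist} and \eqref{zdist}, $y_{L,\Sigma}=0$.

\emph{Step 2: $p\in S$.} The set $S$ is admissible for every layer $L_j$ of the cyclotomic $\Zp$-extension of $L$. The family $(y_{L_j,S})_j$ lies in the free module $\varprojlim P(L_j)$ and is killed by $\prod_{v\in\Sigma-S}(1-\Fr_v^{-1})$. This product is not a zero divisor, because each $\Fr_v$ has infinite order. So $y_{L,S}=0$.

\emph{Step 3: $L=\Q$.} The module $P(\Q)$ has basis $\{\log v:v\in\Sigma\}$, and $o_v=\ord_v$. If $b_\Q=a\bigwedge_v\log v$, then $z_{\{v\}}(b_\Q)=a\log v$ for all $v$. Step 2 with $S=\{p\}$ gives $a=1$. So $y_{\Q,S}=0$ for every $S$.

\emph{Step 4: $p\notin S$.} Fix $g\in\Gal(L/\Q)$ and $a\ge2$. The field $L$ is unramified at $p$, so it is linearly disjoint from $\Q(\bmu_{p^a},p^{1/p^2})$, which is ramified at no other prime and is bigger than $\Q(\bmu_{p^a})$. Hence there is a prime $q\notin\Sigma$ with Frobenius $g$ on $L$, such that $q\equiv1\pmod{p^a}$ and $p$ is not a $p^2$-th power modulo $q$. Let $L'$ be the compositum of $L$ with the subfield of $\Q(\bmu_q)$ of degree $p^a$. On that subfield $\Fr_p$ has order at least $p^{a-1}$.

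Apply Steps 1 and 2 to $mq$ and a suitable $\Sigma'\supset\Sigma\cup\{q\}$, obtaining an element $b'$. By Step 2 and the uniqueness of $b$, the image of $b'$ over $\cK_\infty$ is $b$. The element
$$y':=c_{L',S\cup\{q\}}-z_{S\cup\{q\}}(b'_{L'})$$
therefore has trace $(1-g^{-1})y_{L,S}$ to $L$. By Step 2 it is killed by $1-\Fr_p^{-1}$. So it is fixed by a subgroup of the $p$-group $\Gal(L'/L)$ of order at least $p^{a-1}/[L:\Q]$, and its trace is divisible by that order in $U_{S\cup\{q\}}(L)\otimes\Zp$. The same divisibility holds in the direct summand $U_S(L)\otimes\Zp$. Letting $a$ grow gives $(1-g^{-1})y_{L,S}=0$. As $g$ is arbitrary, $[L:\Q]y_{L,S}=y_{\Q,S}=0$.
\end{proof}

\section{Leading terms}\label{lead}

Let $K,L,\Gamma,\Delta,S,V$ be as in Theorem \ref{G}. Write $I$ for the augmentation ideal of $\Zp[\Gamma]$, and $\#$ for the involution that inverts $\Gamma$. It acts on $I^r/I^{r+1}$ by $(-1)^r$.

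\begin{lem}\label{theta}
Let $P$ be a free $\Zp[\Gamma]$-module of finite rank and $\fa=\fa^\#$ an ideal. Suppose $x\in\fa P$ has class $\sum_kx_k\otimes a_k$ in $\fa P/I\fa P=P_\Gamma\otimes\fa/I\fa$. Then $\Theta_\Gamma(x)\in P\otimes\fa$, and its class in $P\otimes\fa/I\fa$ is $\sum_kN_\Gamma x_k\otimes a_k^\#$. If $x$ lies in a $\Gamma$-stable $\Zp$-direct summand $U$ of $P$, then $\Theta_\Gamma(x)\in U\otimes\fa$, and $U\otimes\fa/I\fa$ injects into $P\otimes\fa/I\fa$.
\end{lem}

\begin{proof}
We have $\Theta_\Gamma(ay)=\Theta_\Gamma(y)(1\otimes a^\#)$ and $\Theta_\Gamma(y)\equiv N_\Gamma y\otimes1$ modulo $P\otimes I$. For the last sentence, apply a $\Zp$-linear projection $P\to U$.
\end{proof}

Since $\ell_i$ splits completely in $L$, we have $\Omega_{\ell_i}(L)=L_{\ell_i}^\times$. So $[\;\cdot\;]_{\lambda_i}$ extends to $P(L)$, through the component at $\ell_i$.

\begin{lem}\label{rec}
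If $x\in P(K)$ has image $\bar x$ in $P(L)$, then $\partial_{\ell_i}(x)\in I\Zp[G]$, and its class in $I\Zp[G]/I^2\Zp[G]=I/I^2\otimes\Zp[\Delta]$ is $[\bar x]^\natural_{\lambda_i}$.
\end{lem}

\begin{proof}
It suffices to consider a generator $g\,du$ of $\Omega_{\ell_i}(K)$. Its image in $L_{\ell_i}^\times$ is $ga$, where $a\in L_{\lambda_i}^\times$ is the class of $u$. The Artin symbol of $a$ is the image of $u$ in $\Gamma$, and $\partial_{\ell_i}(g\,du)=g(u-1)$.
\end{proof}

Choose $v_0\in S-V$, order $\Sigma$ as $v_0,\ell_1,\dots,\ell_r$ followed by a set $\Sigma''$, and take $b$ as in Theorem \ref{det}. Contracting $b$ with the forms $f_v$, $v\in\Sigma''$, gives $\xi\in\bigwedge^{r+1}P(K)$ such that
$$\xi(g_1,\dots,g_r)=b(g_1,\dots,g_r,(f_v)_{v\in\Sigma''})$$
for all linear forms $g_i$. This vanishes if some $g_i$ is one of these $f_v$. By Theorem \ref{det},
\begin{equation}\label{xi}
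c_{K,S}=\xi(\partial_{\ell_1},\dots,\partial_{\ell_r}),\qquad c_{L,S-V}=\xi_L(o_{\ell_1},\dots,o_{\ell_r}).
\end{equation}

\begin{lem}\label{bottom}
We have $\xi_L=w$ in $\bigwedge^{r+1}(P(L)\otimes\Q_p)$.
\end{lem}

\begin{proof}
The forms $\partial_{\ell_i}$ vanish on $P(L)$, so the common kernel of the $f_v$, $v\in\Sigma''$, is $U_S(L)\otimes\Zp$. Work over one field factor of $\Q_p[\Delta]$. If these forms are dependent, then $\xi_L=0$, so $c_{L,S-V}=0$ by \eqref{xi} and $w=0$. Otherwise their kernel has dimension $r+1$, and both $\xi_L$ and $w$ lie in its top exterior power. Evaluation at $(o_{\ell_1},\dots,o_{\ell_r})$ is injective on this line, because $(o_{\ell_i}(\pi_j))$ is the identity matrix. It sends both elements to $c_{L,S-V}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{G}]
The module $U_S(L)\otimes\Zp$ is a $\Zp$-direct summand of $P(L)$, so each $\varphi_i$ extends to $P(L)$. By Lemma \ref{bottom}, $w(\varphi_1^\natural,\dots,\varphi_r^\natural)$ lies in $P(L)\cap(U_S(L)\otimes\Q_p)=U_S(L)\otimes\Zp$. This gives (i).

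By \eqref{xi} and Lemmas \ref{rec} and \ref{bottom}, $c_{K,S}$ lies in $I^rP(K)$, with class $w([\;\cdot\;]^\natural_{\lambda_1},\dots,[\;\cdot\;]^\natural_{\lambda_r})$ in $P(L)\otimes I^r/I^{r+1}$. Lemmas \ref{theta} and \ref{P}(i) now give (ii).
\end{proof}

\section{Proof of Theorem \ref{A}}\label{pfA}

From now on $L=F$, the set $S$ consists of the primes dividing $nf$, and $V=\{\ell_1,\dots,\ell_r\}$ is as in \S\ref{nota}. Let $w^-\in\bigwedge_\Q^{r+1}(U_S(F)\otimes\Q)$ be obtained by applying $1-\tau$ to each factor of $w$.

\begin{lem}\label{wminus}
We have $w^-=(-1)^{r+1}2^sh_n\,\log|\epsilon_0|\wedge\dots\wedge\log|\epsilon_r|$.
\end{lem}

\begin{proof}
We may take for $\epsilon_0$ the generator of $(1-\tau)\O_F^\times$ with $|\epsilon_0|>1$. The number $\alpha_1$ is positive, so Dirichlet's class number formula gives $\alpha_1=|\epsilon_0|^{-h_1}$. By \eqref{dist},
$$(1-\tau)c_{F,S-V}=2^s\log\alpha_1=-2^sh_1\log|\epsilon_0|.$$
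For $j\ge1$ we have $\log|\epsilon_j|\equiv\sum_i\ord_{\lambda_i}(\epsilon_j)(1-\tau)\pi_i$ modulo $\Q\log|\epsilon_0|$. By \eqref{seq} and the orientation, $\det(\ord_{\lambda_i}\epsilon_j)_{i,j\ge1}=(-1)^rh_1/h_n$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Multiplying by $1-\tau$ sets $\tau=-1$ in the coefficients of a determinant, so
$$(1-\tau)w(\varphi_1^\natural,\dots,\varphi_r^\natural)=w^-(\varphi_1,\dots,\varphi_r)$$
for all $\varphi_i\in\Hom(U_S(F),\Z)$. Apply $1-\tau$ to Theorem \ref{G}(ii) for $F(\bmu_n)/F$, use Lemma \ref{wminus}, and apply $\exp$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Acor}]
Choose the oriented basis with $\epsilon_1,\dots,\epsilon_r$ positive. Then $R_n-R_n^{\mathrm{pos}}$ is either $0$ or $\Reg(-1,\epsilon_1,\dots,\epsilon_r)$, which depends only on the $\epsilon_j$ modulo squares. For $\eta\in\E_n$ we have $\eta^{1-\tau}\equiv\eta^{1+\tau}$ modulo squares, and this norm is a square times a product of $-1$ and some of the $\ell_i$. So the difference is a multiple of
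$$\Reg(-1,\ell_1,\dots,\ell_r)=(-1)\otimes m_0+\sum_{j=1}^r\ell_j\otimes m_j,$$
where the $m_j$ are cofactors and $2m_j=0$ for $j\ge1$. If $\ell_j$ is odd, or if $8\mid n$, then one of $\pm\ell_j$ is a square in $\Q(\bmu_n)$, so $\ell_j\otimes m_j$ vanishes modulo $\pm1$. If $\ell_j=2$ and $4\nmid n$, then $\lambda_j$ is unramified in $F(\bmu_n)$, so $m_j$ has a zero row. This proves \eqref{conj}.

For $F=\Q(\sqrt{17})$ and $n=4$ we have $r=1$, $s=0$, $h_4=1$. The elements $4+\sqrt{17}$ and $(5+\sqrt{17})/2$ have norms $-1$ and $2$, so $R_4-R_4^{\mathrm{pos}}=\Reg(-1,2)$. Modulo $\pm1$ this is $2\otimes[-1]_{\lambda_1}$. It is nonzero, since $[-1]_{\lambda_1}$ generates $I_4/I_4^2\cong\Z/2\Z$ and neither of $\pm2$ is a square in $F(\bmu_4)$.
\end{proof}

\section{Proof of Theorem \ref{B}}\label{pfB}

Let $n>2$, and write $K=K_n$, $k=k_n$, $H=H_n$, $A:=\Zp[H]$, so that $G=H\times\langle\tau\rangle$. Let $J\subset A$ be the augmentation ideal and $t$ the number of primes dividing $f$. Take $\Sigma$ so big that it remains large for $k$ when those $t$ primes are removed.

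Define $\tilde P(K)$ like $P(K)$, with $(K\otimes\R)^\times$ in place of $K\otimes\R$. It is cohomologically trivial and has the descent properties of Lemma \ref{P}(i). It contains $\O_K[1/\Sigma]^\times\otimes\Zp$ with torsion-free quotient. Taking signs gives an exact sequence
$$0\to P(K)\to\tilde P(K)\to\Zp[G]/2\to0.$$
Let $P^-$ and $\tilde P^-$ be the quotients of $P(K)$ and $\tilde P(K)$ by the image of $1+\tau$. By cohomological triviality, $1-\tau$ identifies them with the kernels of $1+\tau$. We use this identification throughout, so the class of a unit $\eta$ is $\eta^{1-\tau}$, and the class of $c_{K,S}$ is $\alpha_n^2$. In particular $P^-\subset\tilde P^-$, with quotient $A/2$. Setting $\tau=-1$ turns the $f_v$ into $A$-linear forms on $\tilde P^-$, which we denote by the same letters.

A prime $q\mid f$ is unramified in $k$. Let $o^+_q:\tilde P(K)\to\tilde P(k)\to A$ be the composite with $o_q$. By our choice of $\Sigma$, the map $(o_q^+)_{q\mid f}:P(K)\to A^t$ is surjective. Modulo $2$ the maps $o_q^+$ factor through $\tilde P^-$, and we put
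$$P':=\ker\bigl(\tilde P^-\to(A/2)^t\bigr).$$

\begin{lem}\label{half}
\begin{enumerate}
\item The $A$-module $P'$ is free of rank $N$, and $P'_H$ is the module defined in the same way from $F/\Q$.
\item We have $\bigwedge^NP'=2^{t-1}\bigwedge^NP^-$ inside $\bigwedge^N(P^-\otimes\Q_p)$.
\item For $q\mid f$, the form $\frac12\partial_q$ maps $P'$ into $A$.
\item The module $\cL_n\otimes\Zp$ is a $\Zp$-direct summand of $P'$.
\end{enumerate}
\end{lem}

\begin{proof}
The $H$-modules $P^-$ and $A/2$ are cohomologically trivial, hence so are $\tilde P^-$, $P'$ and $P'':=P'\cap P^-$. The only possible nonzero torsion element of $\tilde P^-$ is $-1=\sqrt D^{\,1-\tau}$, when $p=2$. For $q\mid D$ we have $o_q^+(\sqrt D)=\sum_{h\in H}h$, so $P'$ is torsion-free. Thus $P'$ and $P''$ are projective and rationally isomorphic to $P^-$, so they are free of rank $N$. The sequence defining $P'$ stays exact on taking coinvariants. This proves (i).

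We have $P^-/P''\cong(A/2)^t$ and $P'/P''\cong\tilde P^-/P^-\cong A/2$. The determinant of an inclusion of free modules generates the Fitting ideal of the quotient. So $\bigwedge^NP''=2^t\bigwedge^NP^-=2\bigwedge^NP'$, which is (ii).

If $x\in\tilde P(K)$ and $\partial_q(x)=a+a'\tau$ with $a,a'\in A$, then \eqref{ov} for $k$ gives
\begin{equation}\label{aa}
a+a'=o_q^+(x)(1-\Fr_q^{-1}).
\end{equation}
Since $a-a'\equiv a+a'\pmod2$, this gives (iii).

By Hilbert's Theorem 90, an $n$-unit killed by $1+\tau$ has the form $\eta^{1-\tau}$ with $\eta\in K^\times$. Its image in $(A/2)^t$ can be computed after enlarging $\Sigma$, and by \eqref{ov} it lists the valuations of $\eta$ above $f$ modulo $2\Zp$. These valuations are all even exactly when $\eta$ can be made prime to $f$ by a factor from $k^\times$. Hence $\cL_n\otimes\Zp=P'\cap(\O_K[1/n]^\times\otimes\Zp)$, and the quotient of $P'$ by this intersection is torsion-free.
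\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Choose $v_0$ to be an inert prime dividing $n$ if $s\ge1$, and a prime dividing $f$ if $s=0$. Let $\xi$ be as in \S\ref{lead}, projected to $\bigwedge^{r+1}P^-$. By Lemma \ref{half}(ii), $2^{t-1}b\in\bigwedge^NP'$. Contract it with the forms $f_v$, $v\in\Sigma''$, using $\frac12\partial_q$ in place of $\partial_q$ when $q\mid f$. The result is an element $\xi'\in\bigwedge^{r+1}P'$, equal to $\frac12\xi$ if $s\ge1$ and to $\xi$ if $s=0$. By Lemmas \ref{bottom} and \ref{wminus},
$$\xi_F=(-1)^{r+1}2^sh_n\,\epsilon_0\wedge\dots\wedge\epsilon_r$$
in the torsion-free module $\bigwedge^{r+1}P'_H$. By Lemma \ref{rec}, $\partial_{\ell_i}$ maps $P'$ into $J$, and the induced map $P'_H\to J/J^2$ sends $\epsilon_j$ to $[\epsilon_j]_{\lambda_i}$.

Suppose $s\ge1$. Since $P'$ is torsion-free, \eqref{xi} gives $\alpha_n=\xi'(\partial_{\ell_1},\dots,\partial_{\ell_r})$. The theorem follows from Lemmas \ref{theta} and \ref{half}(iv).

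Suppose $s=0$, so that $r\ge1$. Define $g:P'\to A$ by
$$g:=-\sum_{q\mid f}\tfrac12\partial_q-\sum_{v\in\Sigma-S,\ \omega(v)=-1}o_v.$$
If $\phi_v\in H$ is the Frobenius of $v$ on $k$, then \eqref{rel} gives
$$2g=\sum_{i=1}^r\partial_{\ell_i}+\sum_{v\in\Sigma-S}\omega(v)(1-\phi_v^{-1})o_v.$$
So $g(P')\subset J$, and \eqref{xi} gives $\alpha_n=\xi'(\partial_{\ell_1},\dots,\partial_{\ell_{r-1}},g)$. As in the first case, it remains to show that the map $P'_H\to J/J^2$ induced by $g$ sends $\eta^{1-\tau}$ to $\sum_i[\eta]_{\lambda_i}$, for $\eta\in\E_n$.

Lift $\eta$ to $x\in\tilde P(K)$. Since $\eta$ is prime to $f$, each $o_q^+(x)$ lies in $J$. After changing $x$ by an element of $JP(K)$ we may assume that all the $o_q^+(x)$ vanish. Then the class $x^-$ of $x$ lies in $P'$. Write $\partial_v(x)=a_v+a'_v\tau$ with $a_v,a'_v\in A$, so that $\sum_va_v=0$. For $q\mid f$, \eqref{aa} gives $a_q=\frac12\partial_q(x^-)$. By Lemma \ref{rec}, $a_{\ell_i}\equiv[\eta]_{\lambda_i}$ modulo $J^2$. For $v\notin S$ we have $o_v(x)\in J+J\tau$, because $\eta$ is a unit at $v$. So by \eqref{ov}, modulo $J^2$, we have $a_v\equiv0$ if $v$ splits in $F$ and $a_v\equiv o_v(x^-)$ if $v$ is inert. Summing over $v$ gives $g(x^-)\equiv\sum_i[\eta]_{\lambda_i}$.
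\end{proof}

\section{Proof of Theorem \ref{C}}\label{pfC}

Keep the notation of \S\ref{pfB}, with $p$ odd. Then $\tilde P=P$ for every totally real field. Take $v_0\mid f$. Choose $\Sigma$ containing the $q_i$, large for each $KE_i$, and so big that the elements $y$ and divisors $\fb$ defining the $\{\epsilon_j\}_i$ are supported above $\Sigma$. Order it as $v_0,\ell_1,\dots,\ell_r,q_1,\dots,q_\rho$ followed by a set $\Sigma''$. Let $\xi\in\bigwedge^{1+r+\rho}P^-$ be half the contraction of $b$ with the forms $f_v$, $v\in\Sigma''$. Theorem \ref{det}, and Lemmas \ref{bottom} and \ref{wminus} for $n'$, give
\begin{equation}\label{xiC}
\begin{gathered}
\alpha_n=\xi(\partial_{\ell_1},\dots,\partial_{\ell_r},o_{q_1},\dots,o_{q_\rho}),\\
\xi_F=(-1)^{r+\rho+1}2^{s-1}h_{n'}\,\epsilon_0\wedge\dots\wedge\epsilon_{r+\rho}.
\end{gathered}
\end{equation}

\begin{lem}\label{row}
For each $i$ there is a form $g_i=\phi_{q_i}^{-1}o_{q_i}+\sum_{v\in\Sigma''}a_vf_v$, with $a_v\in A$, that maps $P^-$ into $(d_i,J)$. For a suitable choice of $\psi_i$, the induced map $P^-_H\to(d_i,J)/J(d_i,J)$ sends each $\epsilon_j$ to $\ord_{\q_i}\epsilon_j-\frac12\{\epsilon_j\}_i$.
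\end{lem}

\begin{proof}
We drop the index $i$ from $E$, $d$, $\sigma$ and $\psi$. Let $\cD:=\Gal(E/\Q)$, so that $\Gal(KE/\Q)=H\times\cD$. The decomposition group $\cD_{v_0}$ is generated by a reflection. Let $\chi:\cD\to\Z/d\Z$ be the function with
$$\chi(\delta\delta')=\chi(\delta)+\omega(\delta)\chi(\delta'),\qquad\chi(\sigma)=1,\qquad\chi(\cD_{v_0})=0.$$
Extend $\chi$ and $\omega$ to $A$-linear maps $\Zp[H\times\cD]\to A/d$. Let $Y\in P(KE)$ have image $x$ in $P^-$; every $x$ arises in this way. We compute the terms of the relation $\sum_v\chi(\partial_vY)=0$. We shall find that each is $a_vf_v(x)$ plus a remainder in the image of $J$. We also compute the remainders modulo $J^2$ when $Y$ lifts an element $y\in E^\times$ of norm $\epsilon=\epsilon_j$.

Suppose $v\nmid n'f$ or $v=q_i$, and write $\Fr_v=\phi_v\delta_v$ with $\delta_v\in\cD$. By \eqref{ov},
$$\chi(\partial_vY)=a_vo_v(x)+\chi(o_vY)(1-\phi_v^{-1}),\qquad a_v:=-\chi(\delta_v^{-1})\phi_v^{-1}.$$
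When $Y$ lifts $y$, the remainder is congruent to $\chi(o_vy)(\phi_v-1)$. For $v=q_i$ we have $\delta_v=\sigma$ and $a_v=\phi_v^{-1}$. Moreover $o_v(y)$ is then invariant under left multiplication by $\sigma$, so $\chi(o_vy)=0$ because $d$ is odd. For $v\nmid n'f$ we have $o_v(y)=(\sigma-1)\sum_\delta\ord_{\delta\bar v}(\fb)\delta$. Since $\chi((\sigma-1)\delta)=1$, we get $\chi(o_vy)=\ord_v(N_{E/\Q}\fb)$. So these remainders add up to $\Fr_\fb-1$.

Suppose $v\mid n'f/q_i$. Then $\cD_v$ is trivial or generated by a reflection, so $\chi=a_v(\omega-1)$ on $\cD_v$ for some $a_v\in\Z/d\Z$. We take $a_v=0$ if $v$ splits in $F$, and we have $a_{v_0}=0$. The function $\chi-a_v\omega$ is right invariant under $\cD_v$. So $\psi(\delta\bar v):=\chi(\delta)-a_v\omega(\delta)$ is a function on the primes of $E$ above $v$, and $\psi(\sigma\fP)=\psi(\fP)+1$. We have
$$\chi(\partial_vY)=a_v\partial_v(x)+(\chi-a_v\omega)(\partial_vY).$$
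On a generator $h\delta\,du$ of $\Omega_v(KE)$ the remainder is $\psi(\delta\bar v)h(h_u-1)$, where $h_u$ is the image of $u$ in $H$. Modulo $J^2$ it factors through $\Omega_v(E)$, and on $y\in E_v^\times$ it equals $\sum_{\fP\mid v}\psi(\fP)[y]_\fP$.

Lift the $a_v$ with $v\in\Sigma''$ to $A$, and use them to define $g_i$. Summing over $v$ shows that $g_i(x)\in(d,J)$ for all $x$, and that $g_i(x)\equiv-\{\epsilon\}_i$ modulo $(d,J^2)$ when $Y$ lifts $y$. In that case the augmentation of $g_i(x)$ is $2\ord_{\q_i}\epsilon$ by \eqref{ov}, since $f_v(\epsilon)=0$ for $v\in\Sigma''$. These two facts determine the class of $g_i(x)$ in
$$(d,J)/J(d,J)=d\Zp\oplus J/(dJ+J^2).$$
Finally, the image of $x$ in $P^-_H$ is $\epsilon^{1-\tau}=\epsilon^2$, and we divide by $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By \eqref{xiC}, $\xi(\partial_{\ell_1},\dots,\partial_{\ell_r},g_1,\dots,g_\rho)$ is a conjugate of $\alpha_n$ under $H$. Hence $\alpha_n\in\fa P^-$, and both elements have the same class modulo $J\fa P^-$. The module $\cM$ is a $\Zp$-direct summand of $P^-$. So Lemma \ref{theta} shows that $\theta_n^+\in\cM\otimes\fa$. Its class is $(-1)^{r+\rho+1}2^{s-1}h_{n'}$ times the determinant with rows $(\epsilon_j)$, $(-[\epsilon_j]_{\lambda_i})$ and $(\ord_{\q_i}\epsilon_j+\frac12\{\epsilon_j\}_i)$. This is the theorem for the functions $\psi_i$ of Lemma \ref{row}.

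Changing $\psi_i$ adds to $\{\epsilon\}_i$ a fixed combination of the $[\epsilon]_\p$, for primes $\p$ of $F$ dividing $n'f/q_i$. Such a symbol is $0$ if $\p^\tau=\p$. It is $\pm[\epsilon]_{\lambda_k}$ if $\p\mid\ell_k$, and $\pm(\phi_{q_k}-1)\ord_{\q_k}\epsilon$ if $\p\mid q_k$. The change is therefore realized by adding to $g_i$ multiples of the $\partial_{\ell_k}$ and of the $(\phi_{q_k}-1)g_k$ with $k\ne i$. This does not alter $\xi(\partial_{\ell_1},\dots,g_\rho)$, so we may change the $\psi_i$ one at a time.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Ccor}]
Apply Theorem \ref{C} with $n=\ell$, so $r=1$. The $p$-part of $\Pic(\O_F[1/\ell])$ is that of $\Pic(\O_F)$. So the same $\q_i$ and $E_i$ serve for almost all $\ell$, and the compositum $E$ of the $E_i$ is the Hilbert $p$-class field. The $p$-part of $H$ has order $p$, so $pJ=J^p\subset J^3$. Hence $\fa=J^{1+\rho}$, which gives the first assertion. For the same reason the entries $\ord_{\q_i}\epsilon_j$ contribute nothing modulo $J^{2+\rho}$.

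Fix a basis $\epsilon_0,\dots,\epsilon_\rho$ of $(1-\tau)\E_{q_1\cdots q_\rho}$, and complete it by $\epsilon_{\rho+1}$ to an oriented basis for $n'$. The $\epsilon_j$ are independent modulo $p$-th powers in $F$, hence in every real Galois extension of $F$. So the leading term is nonzero if the cofactor of $\epsilon_{\rho+1}$ is nonzero. This happens when the square matrix with rows $([\epsilon_j]_{\lambda_1})$ and $(\{\epsilon_j\}_i)$, $0\le j\le\rho$, is invertible. Its entries lie in $J/J^2\cong\mathbf F_\ell^\times/(\mathbf F_\ell^\times)^p\cong\Z/p\Z$.

Fix elements $y_{ij}\in E_i$ of norm $\epsilon_j$, the corresponding divisors, and the values of the $\psi_i$ away from $\ell$. Discard the finitely many $\ell$ that meet these data. Let $\fP$ be a prime of $E$ above $\lambda_1$, let $\chi_i$ be as in the proof of Lemma \ref{row}, and put $\psi_i(\delta\fP):=\chi_i(\delta)$. Then $[\epsilon_j]_{\lambda_1}$ and $\{\epsilon_j\}_i$ are the residues modulo $\fP$ of $\epsilon_j^{-1}$ and of
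$$u_{ij}:=B_{ij}\prod_{\delta\in\Gal(E_i/\Q)}(\delta^{-1}y_{ij})^{-\chi_i(\delta)}\in E^\times/(E^\times)^p,$$
where $B_{ij}\in\Q^\times$ collects the Frobenius terms and is independent of $\ell$.

Since $\chi_i(\delta\sigma_i)=\chi_i(\delta)+\omega(\delta)$, we have $u_{ij}^{\sigma_i-1}=\epsilon_j^{-2}$ modulo $p$-th powers, while $\Fr_{\q_k}$ fixes $u_{ij}$ for $k\ne i$. It follows that the $\epsilon_j$ and the $u_{ij}$ together are independent in $E^\times/(E^\times)^p$. They remain so over $E(\bmu_{p^2})$, because $E$ is real and therefore $H^1(E(\bmu_{p^2})/E,\bmu_p)=0$. Also $E(\bmu_{p^2})\ne E(\bmu_p)$, as the ramification indices of $E/\Q$ are at most $2$. By Chebotarev's theorem, a set of degree one primes of $E(\bmu_p)$ of positive density are inert in $E(\bmu_{p^2})$ and give these elements any prescribed $p$-th power residue symbols. Prescribing an invertible matrix completes the proof.
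\end{proof}

\end{document}
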